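\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tlog}{tlog}
\DeclareMathOperator{\Det}{det}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\sym}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE A direct proof of the trace property\\[4pt] for Witt vectors with coefficients}

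\vspace{.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dotto, Krause, Nikolaus and Patchkoria proved that big Witt vectors with coefficients admit isomorphisms $W(S;M\otimes_RN)\cong W(R;N\otimes_SM)$, and used them to define characteristic polynomials over non-commutative rings. We give a short proof for arbitrary rings and bimodules, straight from the definition. The isomorphism is the rule $1-xy\mapsto 1-yx$, and it is well defined by the universal property of the tensor product. Its construction needs no ghost map, free resolution, matrix reduction or $K$-theory. We then deduce Morita invariance and the properties of the characteristic element.
\end{abstract}

\section*{Introduction}
\phantomsection\addcontentsline{toc}{section}{Introduction}

In this paper we give elementary proofs of Theorems A and B of Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP}. To a ring $R$ and an $R$-bimodule $M$ these authors attach the abelian group
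\[
W(R;M)=\frac{\big(1+\prod_{n\geq1}M^{\otimes_Rn}\big)^{\mathrm{ab}}}{1-rm\sim 1-mr}\qquad(r\in R,\ m\in M),
\]
where one divides by the closure of the relations. For $M=R$ it is a quotient $W(R)$ of $1+tR\pow{t}$, and if $R$ is commutative it is the usual group of big Witt vectors. We write these groups additively.

Their first theorem extends the inverse characteristic polynomial to non-commutative rings. In its statement $\tlog\colon W(R)\to (R/[R,R])\pow{t}$ is the logarithmic derivative $u\mapsto -tu^{-1}u'$, and $\tr$ is the Hattori--Stallings trace.

\begin{thma}[\cite{DKNP}]
One can assign to each endomorphism $f$ of a finitely generated projective right $R$-module an element $\chi_f\in W(R)$, equal to $\det(\id-ft)$ when $R$ is commutative, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\chi_{gf}=\chi_{fg}$ for all $f\colon P\to Q$ and $g\colon Q\to P$;
\item $\chi_0=0$, and $\chi_f=\chi_{f_1}+\chi_{f_2}$ whenever $(f_1,f,f_2)$ is an endomorphism of a short exact sequence $0\to P_1\to P\to P_2\to0$ of such modules;
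\item $\tlog\chi_f=\sum_{n\geq1}\tr(f^n)\,t^n$;
\item $\chi_f$ is compatible with base change along ring homomorphisms.
\end{enumerate}
\end{thma}

It rests on their main result, the \emph{trace property}.

\begin{thmb}[\cite{DKNP}]
Let $R$ and $S$ be rings, $M$ an $S$-$R$-bimodule and $N$ an $R$-$S$-bimodule. Then there is a natural isomorphism of topological groups
\[
T\colon W(S;M\otimes_RN)\xrightarrow{\ \cong\ }W(R;N\otimes_SM).
\]
\end{thmb}

The map $T$ should send $1-xy$ to $1-yx$, and such elements are topological generators. The whole difficulty is to show that this rule respects the relations between them. In \cite{DKNP} this is done indirectly. A ghost map is defined with rational coefficients and shown to be integral. Its kernel is computed, which shows that it embeds the Witt vectors of a free bimodule over a free ring into a product of cyclic tensor powers. There $T$ is a rotation of tensor factors. Finally $W$ is shown to preserve reflexive coequalizers, so that $T$ descends along free resolutions.

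We replace all of these steps by one lemma. Consider the group $G$ generated by the \emph{pairs} $(1-xy,[1-yx])$, where square brackets denote the class in the Witt vectors. It suffices to show that $G$ is a graph. Modulo pairs of higher degree, such a pair is a biadditive and balanced function of $x$ and $y$. Hence the $n$-th graded piece of $G$ is a quotient of $(M\otimes_RN)^{\otimes_Sn}$. The first coordinate already detects this whole tensor power, so it determines the second coordinate.

The complete proof of Theorem B occupies \S\ref{sec:prelim} and \S\ref{sec:trace}. In \S\ref{sec:ghost} we add the refinements stated in \cite[\S1.4]{DKNP}, namely the version for a cycle of bimodules and the description on ghost components. Morita invariance and Theorem A follow in \S\ref{sec:char}. None of the proofs relies on a result from the works cited.

\subsection*{Relation to other work}

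The definitions and both theorems are due to \cite{DKNP}. So are the formula for $T$ on elementary tensors, the passage from $T$ to a determinant, and the observation that this determinant is characterized by its values in rank one. Induction on leading terms is a standard device, used there to find the kernel of the ghost map. The trace property for Witt vectors of vector spaces over perfect fields goes back to Kaledin, see \cite{Kaledin}. Morita invariance of $p$-typical Witt vectors was first obtained by Hesselholt \cite{Hesselholt}, through a comparison with $\mathrm{TR}$.

The ring identities that we use are also known. They are forms of an identity attributed to Vaserstein, see \cite[Lemma 3.3]{Sheiham}, and the first case of our Lemma \ref{lem:cyclic} is Sheiham's argument for \cite[Proposition 3.4(3)]{Sheiham}. Our pairs and their notation are modelled on Dennis--Stein symbols, for which see \cite{KMS}. The contribution of this paper is the construction of $T$ from its graph in \S\ref{sec:trace}, which to our knowledge is new.

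There are neighbouring results obtained by other methods. Ranicki \cite{Ranicki} and Sheiham \cite{Sheiham} define non-commutative determinants and characteristic elements by Gaussian elimination. Their method also covers rational Witt vectors, which ours does not, since we use completeness. A trace property for reduced $K_0$ of twisted endomorphisms is proved in \cite{ACMPS}, and one for topological Hochschild homology in \cite{KMN}. To get from such results to Witt vectors one needs a further comparison theorem, such as the $p$-typical comparison with $\mathrm{TR}$ in \cite{DKNP2}.

\tableofcontents

\section{Witt vectors with coefficients}

In this section we recall the definition of $W(R;M)$ and prove Theorem B. Rings are associative and unital, and no finiteness or flatness is assumed of bimodules.

\subsection{Preliminaries: Special units and Witt vectors}\label{sec:prelim}

Let $M$ be an $R$-bimodule and let $\widehat T(R;M)=\prod_{n\geq0}M^{\otimes_Rn}$ be its completed tensor algebra, whose product we write as juxtaposition. Thus $\widehat T(R;R)=R\pow{t}$. A \emph{monomial} is an element of $R$ or a product $m_1\cdots m_n$ with $m_i\in M$.

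The elements with constant term $1$ form the group $U=U(R;M)$ of \emph{special units}. It is topologized by the normal subgroups $U^{(n)}=1+\prod_{k\geq n}M^{\otimes_Rk}$ for $n\geq1$, and there are isomorphisms
\begin{equation}\label{eq:graded}
M^{\otimes_Rn}\xrightarrow{\ \cong\ }U^{(n)}/U^{(n+1)},\qquad a\longmapsto 1-a.
\end{equation}

\begin{defn}
The group $W=W(R;M)$ is the quotient of $U$ by the closed subgroup generated by all commutators and all $(1-rm)(1-mr)^{-1}$ with $r\in R$ and $m\in M$. We write $[u]$ for the class of $u\in U$, and $W^{(n)}$ for the image of $U^{(n)}$.
\end{defn}

Because we divide by a closed subgroup, $\bigcap_nW^{(n)}=0$. The group $W$ is also complete: a series $\sum_n[u_n]$ with $u_n\in U^{(n)}$ converges to $[u_1u_2\cdots]$.

\begin{lemma}\label{lem:dense}
For each $n\geq1$ choose a set of additive generators of $M^{\otimes_Rn}$. As $a$ runs through these sets, the elements $1-a$ generate a dense subgroup $H$ of $U$.
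\end{lemma}

\begin{proof}
By \eqref{eq:graded} we have $U^{(n)}\subseteq HU^{(n+1)}$, so $U=HU^{(n)}$ for all $n$ by induction.
\end{proof}

In particular, continuous homomorphisms from $U$ or $W$ to a Hausdorff group can be compared on these elements.

\begin{lemma}\label{lem:cyclic}
If $a$ and $b$ are monomials, not both of degree zero, then $[1-ab]=[1-ba]$.
\end{lemma}

\begin{proof}
If both have positive degree, then $u=1+a-ab$ lies in $U$, and the claim follows from
\[
(1-ab)(1-b)=1-ub=u(1-bu)u^{-1}=u(1-ba)(1-b)u^{-1}.
\]
Otherwise we may assume that $a\in R$. For $b$ of degree one the claim is a defining relation. For $b$ of higher degree write $b=mc$ with $m\in M$. The first case, applied twice, gives $[1-(am)c]=[1-cam]=[1-m(ca)]$.
\end{proof}

\subsection{The trace property}\label{sec:trace}

Now let $M$ be an $S$-$R$-bimodule and $N$ an $R$-$S$-bimodule. We put
\[
A=\widehat T(S;M\otimes_RN),\qquad B=\widehat T(R;N\otimes_SM),
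\]
with homogeneous parts $A_n$ and $B_n$, and
\[
X=\prod_{i\geq0}X_i,\quad X_i=M\otimes_RB_i,\qquad\qquad
Y=\prod_{j\geq1}Y_j,\quad Y_j=N\otimes_SA_{j-1}.
\]
A \emph{word} is an elementary tensor whose letters lie alternately in $M$ and $N$. The words in $X$ begin and end in $M$, and those in $Y$ begin and end in $N$. In all four groups the degree of a word is its number of letters from $N$. Concatenation makes $\left(\begin{smallmatrix}A&X\\Y&B\end{smallmatrix}\right)$ an associative ring in which degrees add. Note that
\[
A_n=M\otimes_RY_n\qquad\text{for } n\geq1.
\]

For the rest of this subsection $U=U(S;M\otimes_RN)$ is the group of special units of $A$, while $W=W(R;N\otimes_SM)$ is the group of Witt vectors formed from $B$. For $x\in X$ and $y\in Y$ we define the \emph{symbol}
\[
\sym{x}{y}=\big(1-xy,\ [1-yx]\big)\ \in\ U\times W.
\]

\begin{lemma}\label{lem:symbols}
The following identities hold in the group $U\times W$.
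\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sym{x+x'}{y}=\sym{x}{y}\,\sym{(1-xy)^{-1}x'}{y}$.
\item $\sym{x}{y+y'}=\sym{x}{y}\,\sym{x}{(1-yx)^{-1}y'}$.
\item $g\sym{x}{y}g^{-1}=\sym{ux}{yu^{-1}}$ for every $g=(u,w)\in U\times W$.
\item $\sym{xb}{y}=\sym{x}{by}$ if $x$ and $y$ are words and $b\in B$ is a monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=(1-xy)^{-1}x'$ we have $x+z-xyz=x+x'$, and therefore
\[
(1-xy)(1-zy)=1-(x+x')y,\qquad (1-yx)(1-yz)=1-y(x+x').
\]
This proves (a), and exchanging the roles of $x$ and $y$ proves (b). Identity (c) holds because $W$ is abelian and $(yu^{-1})(ux)=yx$. Identity (d) is Lemma \ref{lem:cyclic} for the monomials $yx$ and $b$.
\end{proof}

Write $X_{\geq i}=\prod_{k\geq i}X_k$ and $Y_{\geq j}=\prod_{k\geq j}Y_k$, where $i\geq0$ and $j\geq1$. For $n\geq1$ let $G^{(n)}$ be the subgroup of $U\times W$ generated by the symbols
\[
\sym{x}{y}\qquad\text{with } x\in X_{\geq i},\quad y\in Y_{\geq j},\quad i+j=n.
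\]
No closure is taken here. These subgroups are normal by (c), and
\[
G^{(n+1)}\subseteq G^{(n)}\subseteq U^{(n)}\times W^{(n)}.
\]

\begin{lemma}\label{lem:key}
For every $n\geq1$ the first projection induces an isomorphism
\[
\pi\colon G^{(n)}/G^{(n+1)}\xrightarrow{\ \cong\ }U^{(n)}/U^{(n+1)}.
\]
\end{lemma}

\begin{proof}
Let $i+j=n$, and consider the class of $\sym{x}{y}$ modulo $G^{(n+1)}$ as a function of $x\in X_{\geq i}$ and $y\in Y_{\geq j}$. By (a) with $x'\in X_{\geq i+1}$ and (b) with $y'\in Y_{\geq j+1}$, it depends only on the components of $x$ in $X_i$ and of $y$ in $Y_j$. Multiplication by a special unit does not change these components. So (a) and (b) say that the class is a homomorphism in each variable, and (c) says that it is central.

It follows that $G^{(n)}/G^{(n+1)}$ is abelian and generated by symbols of words of total degree $n$. By (d) we can move all letters of $x$ except the first over to $y$. Hence the symbols $\sym{m}{y}$ with $m\in M$ and $y\in Y_n$ already generate. By (d) and additivity, $\sym{mr}{y}$ and $\sym{m}{ry}$ have the same class for $r\in R$. We obtain a surjective homomorphism
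\[
\theta\colon A_n=M\otimes_RY_n\longrightarrow G^{(n)}/G^{(n+1)},\qquad m\otimes y\longmapsto\sym{m}{y}.
\]
The composite $\pi\theta$ is the isomorphism \eqref{eq:graded}. Thus $\theta$ is also injective, and $\pi$ is an isomorphism.
\end{proof}

We can now prove Theorem B in the following explicit form.

\begin{theorem}[Trace property]\label{thm:trace}
There is a unique continuous homomorphism $T\colon W(S;M\otimes_RN)\to W(R;N\otimes_SM)$ such that
\[
T[1-xy]=[1-yx]\qquad\text{for all } x\in X,\ y\in Y.
\]
It is an isomorphism of topological groups, natural in the rings and bimodules.
\end{theorem}

\begin{proof}
Let $G=G^{(1)}$ be the group generated by all symbols. Its projection $H$ to $U$ is dense by Lemma \ref{lem:dense}. Suppose that $(u,w)\in G$ and $u\in U^{(n)}$. Lemma \ref{lem:key}, applied in degrees $1,\dots,n-1$, shows that $(u,w)\in G^{(n)}$, and so $w\in W^{(n)}$. In particular $u=1$ forces $w=0$. Thus $G$ is the graph of a homomorphism $H\to W$ which carries $H\cap U^{(n)}$ into $W^{(n)}$. Since $W$ is complete and Hausdorff, this extends to a continuous homomorphism $T\colon U\to W$ with $T(1-xy)=[1-yx]$.

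The kernel of $T$ is closed and contains the commutators. So $T$ factors through $W(S;M\otimes_RN)$ once we know that $T(1-sa)=T(1-as)$ for all $s\in S$ and $a\in M\otimes_RN$. This holds for $a=0$, and we show that it passes from $a$ to $a+my$ for $m\in M$ and $y\in N$. With $x=(1-as)^{-1}m$ we have
\[
1-s(a+my)=(1-sa)(1-sxy),\qquad 1-(a+my)s=(1-as)(1-xys),
\]
and $T$ sends both $1-(sx)y$ and $1-x(ys)$ to $[1-ysx]$, as required.

The classes $[1-xy]$ generate a dense subgroup, which gives uniqueness and naturality. Exchanging $(S,M)$ and $(R,N)$ yields a continuous homomorphism in the opposite direction with $[1-yx]\mapsto[1-xy]$. Both composites fix topological generators, so the two maps are mutually inverse.
\end{proof}

\subsection{Rotations and ghost components}\label{sec:ghost}

The proof of Theorem B is complete. We now derive the additional properties of $T$ stated in \cite[\S1.4]{DKNP}.

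\begin{cor}\label{cor:rotation}
For $i\in\mathbb Z/k$ let $R_i$ be a ring and $M_i$ an $R_i$-$R_{i+1}$-bimodule. There is a unique continuous isomorphism
\[
T\colon W(R_0;M_0\otimes\dots\otimes M_{k-1})\longrightarrow W(R_{k-1};M_{k-1}\otimes M_0\otimes\dots\otimes M_{k-2}),
\]
with tensor products over the $R_i$, such that $T[1-a]=[1-\rho(a)]$ for every elementary tensor $a$ of positive degree with letters in the $M_i$. Here $\rho$ moves the last letter to the front. The composite of $k$ successive such maps is the identity.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:trace} to $M=M_0\otimes\dots\otimes M_{k-2}$, read as $R_0$ if $k=1$, and $N=M_{k-1}$, taking for $y$ the last letter of $a$. The $k$-fold composite moves the last $k$ letters to the front, so it fixes $[1-a]$ by Lemma \ref{lem:cyclic}. Uniqueness and the last claim now follow from Lemma \ref{lem:dense}.
\end{proof}

The same formula characterizes the isomorphism of \cite{DKNP}, so the two agree.

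The ghost map can also be written down directly, without denominators. Let $M$ be an $R$-bimodule, and let $M^{\circledcirc n}$ be the quotient of $M^{\otimes_Rn}$ by the subgroup generated by all $ra-ar$ with $r\in R$ and $a\in M^{\otimes_Rn}$. A generator $\sigma$ of the cyclic group $C_n$ acts on it by moving the last factor to the front.

\begin{prop}\label{prop:ghost}
There is a unique continuous homomorphism
\[
\tlog\colon W(R;M)\longrightarrow\prod_{n\geq1}(M^{\circledcirc n})^{C_n}
\]
such that for all $n\geq1$ and $a\in M^{\otimes_Rn}$
\begin{equation}\label{eq:ghost}
\tlog[1-a]=\sum_{i\geq1}\ \sum_{j=0}^{n-1}\sigma^j(a^i).
\end{equation}
In the situation of Corollary \ref{cor:rotation} we have $\tlog\circ\,T=\rho\circ\tlog$, where $\rho$ acts on each cyclic tensor power by moving the last letter to the front.
\end{prop}

\begin{proof}
We use the familiar calculus of one-forms modulo commutators. For homogeneous $a,b\in\widehat T(R;M)$ put $a\,db=\sum_{0\leq j<\deg b}\sigma^j(ab)\in\prod_{n\geq1}M^{\circledcirc n}$, and extend biadditively and continuously. Since $\sigma^{\deg c}(abc)=cab$, splitting the sum at $j=\deg c$ gives
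\[
a\,d(bc)=ab\,dc+ca\,db.
\]
For special units $u$ and $v$ this yields $(uv)^{-1}d(uv)=v^{-1}dv+u^{-1}du$. So $u\mapsto-u^{-1}du$ is a continuous homomorphism. It sends $1-a$ to $\sum_{i\geq1}a^{i-1}da$, which is the right-hand side of \eqref{eq:ghost}. It factors through $W(R;M)$ because $(rm)^i=(mr)^i$ in $M^{\circledcirc i}$.

By Lemma \ref{lem:dense} the map is determined by \eqref{eq:ghost}, and the remaining claims can be checked on elementary tensors $a$. The values are $\sigma$-invariant because $\sigma^n(a^i)=a^i$. The formula for $T$ holds because the rotations $\rho$ and $\sigma$ commute and $\rho(a^i)=\rho(a)^i$.
\end{proof}

The inner sum in \eqref{eq:ghost} is the transfer of $a^i$ from $C_i$ to $C_{in}$, so this is the ghost map of \cite[\S1.2]{DKNP}. For $M=R$ we have $M^{\circledcirc n}=R/[R,R]$ with trivial action, and $\tlog[u]=-tu^{-1}u'$ as in the introduction.

\section{Determinants and characteristic polynomials}\label{sec:char}

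In this section we use $T$ to define a determinant, as in \cite[\S2]{DKNP}. We then prove Theorem A by checking identities on endomorphisms of rank one.

\subsection{Determinants and Morita invariance}

Let $\Proj_R$ be the category of finitely generated projective right $R$-modules. For $P\in\Proj_R$ put $E=\End_R(P)$ and $P^\vee=\Hom_R(P,R)$. Given $p\in P$ and $\lambda\in P^\vee$, we write $p\lambda$ for the endomorphism $q\mapsto p\lambda(q)$, and say that it has \emph{rank one}. This identifies $P\otimes_RP^\vee$ with $E$. Evaluation is a map of $R$-bimodules $\ev\colon P^\vee\otimes_EP\to R$. The Hattori--Stallings trace is the additive map $\tr\colon E/[E,E]\to R/[R,R]$ with $\tr(p\lambda)=\lambda(p)$.

\begin{prop}\label{prop:det}
There is a unique continuous homomorphism $\Det_P\colon W(E)\to W(R)$ such that for all $p\in P$, $\lambda\in P^\vee$ and $n\geq1$
\begin{equation}\label{eq:rankone}
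\Det_P[1-p\lambda\,t^n]=[1-\lambda(p)\,t^n].
\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:dense}. For existence take the composite
\[
W(E)=W(E;P\otimes_RP^\vee)\xrightarrow{\ T\ }W(R;P^\vee\otimes_EP)\xrightarrow{\ \ev_*\ }W(R).
\]
In Theorem \ref{thm:trace} let $x=p$ and $y=\lambda\otimes\id_P^{\otimes(n-1)}$, so that $xy=p\lambda\,t^n$. The map $\ev^{\otimes n}$ sends $\lambda\otimes f_1\otimes\dots\otimes f_{n-1}\otimes p$ to $\lambda(f_1\cdots f_{n-1}p)$, as one sees by taking the $f_i\in E$ of rank one. So $yx$ maps to $\lambda(p)t^n$.
\end{proof}

\begin{cor}[Morita invariance]
An additive functor $F\colon\Proj_S\to\Proj_R$ gives a homomorphism $F_*\colon W(S)\to W(R)$. It is the usual map when $F$ is extension of scalars, and it is an isomorphism when $F$ is an equivalence.
\end{cor}

\begin{proof}
Put $P=F(S)$. The functor gives a ring map $S=\End_S(S)\to E$, and we let $F_*$ be the induced map $W(S)\to W(E)$ followed by $\Det_P$. For extension of scalars we have $P=R$, and $\Det_R=\id$ by \eqref{eq:rankone}.

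If $F$ is an equivalence, then $S\cong E$ and $R$ is a summand of some $P^k$. We can therefore write $1=\sum_i\lambda_i(p_i)$, and $r\mapsto\sum_ir\lambda_i\otimes p_i$ is inverse to $\ev$. Hence $\Det_P=\ev_*\circ\,T$ is an isomorphism.
\end{proof}

\subsection{The characteristic element}

\begin{defn}
The \emph{characteristic element} of $f\in\End_R(P)$ is $\chi_f=\Det_P[1-ft]\in W(R)$.
\end{defn}

\begin{proof}[Proof of Theorem A]
Except for (i), each assertion comes from an equality of two continuous homomorphisms on a group of special units, evaluated at $u=1-ft$. By Lemma \ref{lem:dense} it is enough to compare these homomorphisms on the elements $u=1-p\lambda\,t^n$, where \eqref{eq:rankone} applies.

\smallskip
\emph{Property (ii).} Clearly $\chi_0=0$. Let $\Lambda\subseteq E$ be the ring of endomorphisms which preserve $P_1$. An element $u\in1+t\Lambda\pow{t}$ induces series $u_1$ over $\End_R(P_1)$ and $u_2$ over $\End_R(P_2)$, and we claim that
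\[
\Det_P[u]=\Det_{P_1}[u_1]+\Det_{P_2}[u_2].
\]
Choose a splitting $P=P_1\oplus P_2$. Then $\Lambda$ is additively generated by the $p\lambda$ with $p\in P_i$, $\lambda\in P_j^\vee$ and $i\leq j$. For $u=1-p\lambda\,t^n$ both sides equal $[1-\lambda(p)t^n]$ if $i=j$. If $i<j$, then $\lambda(p)=0$, $u_1=1$ and $u_2=1$, so both sides vanish.

\smallskip
\emph{Property (i).} Extend $f$ and $g$ by zero to endomorphisms $\tilde f$ and $\tilde g$ of $P\oplus Q$. The equality $[1-\tilde g\tilde ft]=[1-\tilde f\tilde gt]$ is a defining relation of $W(\End_R(P\oplus Q))$. Hence $\chi_{gf\oplus0}=\chi_{0\oplus fg}$, and (ii) gives the claim.

\smallskip
\emph{Property (iii).} We claim that $\tlog\Det_P[u]=\tr(\tlog[u])$, with the trace applied to each coefficient. For $u=1-p\lambda\,t^n$ both sides equal $\sum_{i\geq1}n\lambda(p)^it^{ni}$, by \eqref{eq:ghost} and because $\tr((p\lambda)^i)=\lambda(p)^i$. For $u=1-ft$ the right-hand side is $\sum_{i\geq1}\tr(f^i)t^i$.

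\smallskip
\emph{Property (iv).} For a ring map $\varphi\colon R\to R'$ we claim that $\varphi_*\Det_P[u]=\Det_{P\otimes_RR'}[u\otimes_RR']$. This holds on generators, since the base change of $p\lambda$ is a rank one endomorphism $p'\lambda'$ with $\lambda'(p')=\varphi(\lambda(p))$.

\smallskip
\emph{The commutative case.} If $R$ is commutative, then $W(R)=1+tR\pow{t}$. For $P$ free, the classical determinant is a continuous homomorphism on $1+tE\pow{t}$ which sends $1-p\lambda\,t^n$ to $1-\lambda(p)t^n$. It therefore agrees with $\Det_P$, and $\chi_f=\det(\id-ft)$. For general $P$ the classical polynomial is that of $f\oplus0$ on a free module $P\oplus Q$, and $\chi_{f\oplus0}=\chi_f$ by (ii).
\end{proof}

\phantomsection\end{document}
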